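\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newtheorem{theo}{Theorem}
\newtheorem{defi}{Definition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}

\newcommand{\R}{{\bf R}}
\newcommand{\Pb}{{\bf P}}
\newcommand{\E}{{\bf E}}
\newcommand{\rk}{\mathop{\rm rank}}
\newcommand{\diag}{\mathop{\rm diag}}
\newcommand{\sym}{\mathop{\rm sym}}

\begin{document}

\title{The Number of Local Minima of a Quadratic Function on the Cube.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A quadratic function on the $n$-dimensional cube has at most one strict local
minimum inside each of the $3^n$ faces. We prove that this bound is
exponentially too large: the number of strict local minima never exceeds
$(3-\varepsilon)^n$, where $\varepsilon>0$ is an absolute constant. Nothing is
assumed about the size or the conditioning of the coefficients. The number of
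vertices is not the right answer either, since there can be more than $2.06^n$
minima. The same bounds hold for the stable states of symmetric networks of
saturating linear neurons. The main step is a structure theorem for symmetric
threshold networks with $2^{n-o(n)}$ fixed points.
\end{abstract}

\section{Introduction}

{\bf Definition of the problem.}
Consider the function
\begin{equation}\label{f}
f(x)=\tfrac12\,x^TQx+b^Tx,\qquad x\in[-1,1]^n,
\end{equation}
where $Q$ is a real symmetric matrix and $b\in\R^n$. Local minima are always
taken relative to the cube. Let $B_n$ be the largest number of strict local
minima that such a function can have. We ask how fast $B_n$ grows.

The function $-\sum_i x_i^2$ has a minimum at each vertex, so $B_n\ge 2^n$.
If a strict local minimum lies in the relative interior of a face, then $f$ is
strictly convex on that face, and the closed face contains no other local
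minimum. The faces carrying strict local minima therefore form an antichain,
and the usual counting of maximal chains gives
\begin{equation}\label{triv}
2^n\le B_n\le \max_k\binom nk 2^{n-k}=O(3^n/\sqrt n).
\end{equation}
Adding two functions of disjoint sets of variables, we get
$B_{n+m}\ge B_nB_m$. Hence the {\it growth constant}
\begin{equation}\label{gamma}
\gamma:=\lim_{n\to\infty}B_n^{1/n}=\sup_{n}B_n^{1/n}
\end{equation}
exists, and $2\le\gamma\le3$. We show that both inequalities are strict.

\medskip
\noindent
{\bf Neural interpretation.}
The gradient flow of $-f$, projected on the cube, describes a symmetric
network of linear neurons which saturate at the levels $\pm1$. This is the
network of Li, Michel and Porod \cite{LMP}, a continuous time version of the
brain-state-in-a-box model \cite{ASRJ}. Its memories are the asymptotically
stable equilibria. Since $f$ strictly decreases along non-constant
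trajectories, each memory is a strict local minimum of $f$. A neuron has three
regimes: low, high and unsaturated. Thus $\gamma>2$ means that the unsaturated
regime adds a positive amount of capacity per neuron, and $\gamma<3$ means that
no choice of connections makes full use of the three regimes.

\medskip
\noindent
{\bf Plan of the paper.}
Section 2 contains the upper bound, the structure theorem behind it, and
comments on earlier work. Section 3 gives the lower bound and extends the upper
bound to products of polytopes.

\section{The upper bound.}

\subsection{Results.}

\begin{theo}\label{T1}
There is an absolute constant $\varepsilon>0$ such that
\[ B_n\le(3-\varepsilon)^n\quad\mbox{for all } n\ge1. \]
\end{theo}

If we fix the set of unsaturated coordinates and eliminate them, the remaining
coordinates of a generic local minimum form a fixed point of a symmetric
threshold network. Our second theorem describes such networks when they have
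very many fixed points.

Let $N$ be a real symmetric $m\times m$ matrix, with no restriction on its
diagonal, and let $d\in\R^m$. For $\sigma\in\{-1,1\}^m$ define the {\it local
fields} $w_j(\sigma)=(N\sigma+d)_j$. We call $\sigma$ a {\it fixed point} of
$(N,d)$ if
\begin{equation}\label{fix}
\sigma_j\,w_j(\sigma)>0,\qquad j=1,\dots,m.
\end{equation}
We write $N_J$ for the principal submatrix on a set $J$, and $\|\cdot\|$ for
the operator norm. A subset is {\it $p$-random} if it contains each index
independently with probability $p$.

\begin{defi}\label{D1}
A symmetric matrix $N$ is $\rho$-almost diagonal if there is a diagonal matrix
$\Lambda$ with positive diagonal such that
\[ \Lambda N\Lambda=I+E+F,\qquad \|E\|\le\tfrac15,\qquad \rk F\le\rho, \]
where $E$ and $F$ are symmetric.
\end{defi}

\begin{theo}\label{T2}
For every $\delta\in(0,1)$ there is $p_0\in(0,1)$ such that for every
$p\in(0,p_0)$ there are $\eta>0$ and $m_0$ with the following property. Suppose
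that $m\ge m_0$ and that $(N,d)$ has at least $e^{-\eta m}2^m$ fixed points.
If $J$ is a $p$-random subset of $\{1,\dots,m\}$, then $N_J$ is
$\delta pm$-almost diagonal with probability at least $1-e^{-\eta m}$.
\end{theo}

Both theorems are proved in the next subsection. The resulting $\varepsilon$
is very small, and we do not compute it.

As far as we know, no exponential improvement of the upper bound in
(\ref{triv}) has been obtained before. The discrete problem is solved: Spink
\cite{S} proved Holzman's conjecture that a quadratic function on
$\{-1,1\}^n$ has at most $\binom n{\lfloor n/2\rfloor}$ strict local extrema of
one kind with respect to single flips. Hastings \cite{H} studied extrema with
respect to several flips. These results count vertices, whereas the difficulty
in Theorem \ref{T1} comes from the faces of dimension about $n/3$.

The corresponding continuous problem for the simplex with $n$ vertices was
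studied by Broom, Cannings and Vickers \cite{BCV}, who introduced the analogue
of (\ref{gamma}). There the count of faces bounds the growth constant by $2$,
and Bomze, Schachinger and Ullrich \cite{BSU} obtained the lower bound
$1.4933$. We do not decide whether the count of faces gives the true growth
constant for the simplex. Theorem \ref{T1} decides this for the cube.

\subsection{Proofs of Theorem \ref{T1} and Theorem \ref{T2}.}

\subsubsection{Preliminary definitions and results.}

We write $|x|$ for the Euclidean norm of a vector, and $\|X\|_2$ and $\|X\|_1$
for the Hilbert--Schmidt norm and the trace norm of a matrix. Recall that
$\|XY\|_1\le\|X\|_2\|Y\|_2$. Let $s(X,t)$ be the number of singular values of
$X$ which exceed $t$. Then
\begin{equation}\label{sv}
s(X,t)\le\min\{\|X\|_2^2/t^2,\ \|X\|_1/t\},
\end{equation}
and adding a matrix of rank $r$ changes $s(X,t)$ by at most $r$. The singular
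value decomposition gives
\begin{equation}\label{split}
X=X'+X'',\qquad \|X'\|\le t,\quad \|X'\|_2\le\|X\|_2,\quad \rk X''=s(X,t),
\end{equation}
with $X'$ and $X''$ symmetric if $X$ is symmetric. If $Q_A$ is invertible,
$Q/A$ denotes the Schur complement of $Q_A$ in $Q$. It is indexed by the
complement $A^c$. Finally, put $h(t)=-t\ln t-(1-t)\ln(1-t)$, so that
$\sum_{i\le t\ell}\binom\ell i\le e^{h(t)\ell}$ for $t\le1/2$.

Besides the Sauer--Shelah lemma and the inequalities of Hoeffding and
McDiarmid, we need the following result of Rudelson and Vershynin.

\medskip
\noindent
{\bf Theorem A} (Theorem 2.1 and Corollary 2.4 in \cite{RV}.)
{\it There is an absolute constant $c_0>0$ such that the following holds. Let
$\sigma$ be uniform on $\{-1,1\}^m$ and let $R\ne0$ be a real matrix with $m$
columns. Then for all $t>0$ and all vectors $y$}
\begin{align}
\Pb\{|R\sigma|>\|R\|_2+t\}&\le2\exp(-c_0t^2/\|R\|^2),\label{A1}\\
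\Pb\{|R\sigma-y|<\tfrac12\|R\|_2\}&\le2\exp(-c_0\|R\|_2^2/\|R\|^2).\label{A2}
\end{align}

\subsubsection{Proof of Theorem \ref{T1}.}

Here we assume Theorem \ref{T2}. We shall find three nearby sets of unsaturated
coordinates, each of which carries many minima. Together they force a certain
matrix to have more negative eigenvalues than it has room for.

{\it Reduction to generic functions.}
Each strict local minimum of $f$ has a local minimum of any sufficiently small
perturbation of $f$ close to it. For $A\subseteq\{1,\dots,n\}$ put
\[ N^A=-Q/A,\qquad d^A=Q_{A^cA}Q_A^{-1}b_A-b_{A^c}. \]
After a perturbation we may assume that all principal minors of $Q$ are
non-zero, and that no coordinate of $N^A\sigma+d^A$ vanishes for any $A$ and
any $\sigma\in\{-1,1\}^{A^c}$.

Let $x$ be a local minimum, $A=\{i:|x_i|<1\}$ and $\sigma=x_{A^c}$. Then $Q_A$
is positive definite. The gradient of $f$ at $x$ vanishes on $A$, so $x$ is
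determined by $(A,\sigma)$. On $A^c$ the gradient equals $-(N^A\sigma+d^A)$,
so $\sigma$ is a fixed point of $(N^A,d^A)$. Let $D_A$ be the set of all
$\sigma$ which arise in this way for a given $A$.

{\it Choice of three sets.}
Put $\delta=1/100$ and take $p_0$ from Theorem \ref{T2}. Fix
$0<t\le1/100$ such that $p:=2t-t^2<p_0$, and take the corresponding $\eta$.
Let $\kappa>0$ satisfy
\begin{equation}\label{kappa}
6\kappa<\min\{\eta/2,\ t^2/18,\ 2t^4\}.
\end{equation}
We claim that for all large $n$
\begin{equation}\label{claim}
\sum_A|D_A|<3^ne^{-\kappa n}.
\end{equation}
This gives $\gamma\le3e^{-\kappa}$, and the theorem follows from (\ref{gamma}).

Suppose that (\ref{claim}) fails. For a $\frac13$-random set $A$ we then have
\[ \E\big(|D_A|\,2^{-|A^c|}\big)=3^{-n}\sum_A|D_A|\ge e^{-\kappa n}. \]
Call $A$ {\it rich} if $|A|\le n/2$ and $|D_A|\ge e^{-2\kappa n}2^{|A^c|}$.
For large $n$ Hoeffding's inequality gives
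\[ \Pb\{A\mbox{ is rich}\}\ge e^{-\kappa n}-e^{-2\kappa n}-e^{-n/18}
\ge e^{-2\kappa n}. \]

Let $A_0$ be a $\big(1-\frac{2}{3(1-t)}\big)$-random set. Given $A_0$, let
$I_1,I_2,I_3$ be independent $t$-random subsets of $A_0^c$. Define
\[ A_k=A_0\cup I_k,\qquad W=I_1\cup I_2\cup I_3,\qquad J_k=W\setminus I_k . \]
The sets $A_1,A_2,A_3$ are $\frac13$-random, and they are {\it i.i.d.} given
$A_0$. By Jensen's inequality all three are rich with probability at least
$e^{-6\kappa n}$.

Given $A_k$, the set $J_k$ is a $p$-random subset of $A_k^c$. If $A_k$ is rich,
then $m=|A_k^c|\ge n/2$ and $|D_{A_k}|\ge e^{-4\kappa m}2^m\ge e^{-\eta m}2^m$.
Put $\rho=\delta pn\le tn/50$. By Theorem \ref{T2}, the probability that $A_k$
is rich but $(N^{A_k})_{J_k}$ is not $\rho$-almost diagonal is at most
$e^{-\eta n/2}$.

Let $O$ be the set of indices which lie in at least two of the sets $I_k$.
We have $\E|I_1|\ge2tn/3$ and $\E|O|\le3t^2n$. Hence the inequalities
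\begin{equation}\label{sizes}
|I_1|\ge tn/2,\qquad |O|\le4t^2n
\end{equation}
fail with probability at most $e^{-t^2n/18}+e^{-2t^4n}$. By (\ref{kappa}), for
large $n$ there is an outcome in which (\ref{sizes}) holds, all $A_k$ are rich,
and all $(N^{A_k})_{J_k}$ are $\rho$-almost diagonal. Fix this outcome.

{\it Counting eigenvalues.}
Let $M=(Q/A_0)_W$. This matrix is invertible. The block $M_{I_1}$ is positive
definite, because $Q_{A_1}$ is. So $M$ has at least $|I_1|$ positive
eigenvalues.

Put $H=-M^{-1}$. By the block inversion formula and the quotient property of
Schur complements,
\[ H_{J_k}=-(M/I_k)^{-1}=\big((N^{A_k})_{J_k}\big)^{-1}. \]
Taking $\Lambda_k,E_k,F_k$ from Definition \ref{D1}, we obtain
\[ H_{J_k}=\Lambda_k(I+E_k+F_k)^{-1}\Lambda_k
=\Lambda_k\big((I+E_k)^{-1}+F_k'\big)\Lambda_k, \]
where $\rk F_k'\le\rho$ and $\|(I+E_k)^{-1}-I\|\le1/4$. The kernel $V_k$ of
$F_k'\Lambda_k$ has codimension at most $\rho$ in $\R^{J_k}$. For $v\in V_k$ we
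have $v^THv\ge\frac34|\Lambda_kv|^2$. If $u,v\in V_k$ have disjoint supports,
then
\begin{equation}\label{cross}
|u^THv|\le\tfrac14|\Lambda_ku|\,|\Lambda_kv|
\le\tfrac13\,(u^THu)^{1/2}(v^THv)^{1/2}.
\end{equation}

The set $I_k\setminus O$ is contained in $J_l$ for both $l\ne k$. Let $U_k$ be
the space of vectors which are supported on $I_k\setminus O$ and belong to
$V_l$ for both $l\ne k$. Its dimension is at least $|I_k\setminus O|-2\rho$.
Let $v=v_1+v_2+v_3\ne0$ with $v_k\in U_k$, and put $h_k=v_k^THv_k$. Any two of
the $v_k$ lie in a common $V_l$, so (\ref{cross}) gives
\[ v^THv\ge\sum_kh_k-\tfrac23\sum_{k<l}\sqrt{h_kh_l}\ge\tfrac13\sum_kh_k>0 . \]
Thus $M$ has at least $|W|-|O|-6\rho$ negative eigenvalues. It has $|W|$
eigenvalues in all, and therefore
\[ tn/2\le|I_1|\le|O|+6\rho\le0.04\,tn+0.12\,tn . \]
This contradiction proves (\ref{claim}) and Theorem \ref{T1}.

\subsubsection{Proof of Theorem \ref{T2}.}

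The local fields may have arbitrarily different sizes, and each of them may
have heavy tails on the set of fixed points. In Lemmas \ref{L1}--\ref{L4} we
remove the heavy tails by passing to a large subset. After that we deal with
the different sizes, using the symmetry of $N$.

Let $\Pb$ be the uniform distribution on $\{-1,1\}^m$. A set $D$ is called
{\it $\eta$-dense} if it consists of fixed points of $(N,d)$ and
$\Pb(D)\ge e^{-\eta m}$. We write $\Pb_D$ and $\E_D$ for the uniform
distribution on $D$ and its expectation. The words ``for large $m$'' refer to a
threshold which depends on the numerical parameters, but not on $N$, $d$ or
$D$.

\begin{lem}\label{L1}
Let $k\ge1$ be an integer and suppose that
$\Pb\{|R\sigma-y|\le r\}>2e^{-c_0k}$. Then $R=R_0+R_1$ with $\|R_0\|_2\le2r$
and $\rk R_1<k$.
\end{lem}

{\bf Proof.} We may assume that $\rk R\ge k$. Obtain $R_0$ from $R$ by lowering
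the first $k-1$ singular values to the $k$th one. Then $\rk(R-R_0)<k$ and
$\|R_0\|_2^2\ge k\|R_0\|^2$. Also $R_0=PR$ for a matrix $P$ with $\|P\|\le1$,
so $|R\sigma-y|\le r$ implies $|R_0\sigma-Py|\le r$. If $\|R_0\|_2>2r$, this
contradicts (\ref{A2}). The lemma is proved.

\medskip
Call a vector $a\in(0,\infty]^m$ a {\it $\theta$-scale} if
\begin{equation}\label{scale}
\diag(1/a_j)\,N=R+R',\qquad\|R\|_2^2\le m,\qquad\rk R'\le\theta m,
\end{equation}
for some $R$ and $R'$, where $1/\infty=0$. For a non-empty set $D$ of fixed
points and a level $\beta\in(0,1)$, let $q_j(D)$ be the largest $q$ such that
$\Pb_D\{|w_j|\ge q\}\ge\beta$. Then $q_j(D)>0$ by (\ref{fix}), and
$\Pb_D\{|w_j|>q_j(D)\}<\beta$.

The next lemma says that these quantiles give a scale. It is essential that
$\beta$ and $K$ do not depend on $\theta$. The last step of its proof is a
leave-one-out argument of the kind used for row sampling in \cite{CLM}.

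\begin{lem}\label{L2}
For every $\delta\in(0,1)$ there are $\beta\in(0,1)$ and $K\ge1$ such that for
every $\theta\in(0,1)$ there is $\eta>0$ with the following property. For large
$m$ and any $\eta$-dense set $D$ there is a $\theta$-scale $a$ with
$a_j=Kq_j(D)$ for all but $\delta m$ indices $j$.
\end{lem}

{\bf Proof.} Choose $\beta$ so that $2\beta\le\delta/8$ and
$h(2\beta)\le c_0\delta/32$. Put
\[ K=8/\delta,\qquad\eta=c_0\delta\theta/32,\qquad
\ell=\lfloor\theta m\rfloor . \]
Write $q_j=q_j(D)$, and let $r_j$ be the $j$th row of $N$ divided by $q_j$.

Fix a set $S$ of $\ell$ indices. By Markov's inequality, for at least half of
the $\sigma\in D$ the set $\{j\in S:|w_j(\sigma)|>q_j\}$ has at most
$2\beta\ell$ elements. Hence there is $S_0\subseteq S$ with
$|S_0|\le2\beta\ell$ such that
\[ \Pb\{|w_j|\le q_j\mbox{ for all }j\in S\setminus S_0\}
\ge\tfrac12e^{-\eta m-h(2\beta)\ell}\ge\tfrac12e^{-c_0\delta\theta m/16}. \]
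For large $m$ this exceeds $2e^{-c_0k}$ with $k=\lceil\delta\ell/8\rceil$.
Apply Lemma \ref{L1} to the rows $r_j$, $j\in S\setminus S_0$, with
$r=\sqrt\ell$, and then add the rows in $S_0$ to the part of small rank. We
find that the matrix with rows $r_j$, $j\in S$, has the form $R_0+R_1$, where
\[ \|R_0\|_2\le2\sqrt\ell,\qquad\rk R_1\le\delta\ell/4. \]

Let $S_1$ be the set of those $j\in S$ for which the distance from $r_j$ to the
span of $\{r_i:i\in S,\ i\ne j\}$ exceeds $K$. For $j\in S_1$ there is a vector
$u_j$ with $|u_j|\le1/K$, $r_ju_j=1$, and $r_iu_j=0$ for the other $i\in S$.
Let $U$ be the matrix with these columns, and let $\hat R_0,\hat R_1$ consist
of the rows of $R_0,R_1$ indexed by $S_1$. Then $\hat R_0U+\hat R_1U=I$. So
$\hat R_0U$ acts as the identity on a subspace of dimension at least
$|S_1|-\delta\ell/4$, and
\[ |S_1|-\delta\ell/4\le\|\hat R_0U\|_1\le2\sqrt\ell\cdot\sqrt\ell/K
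=\delta\ell/4 . \]
Thus $|S_1|\le\delta\ell/2$ for every $S$.

Now average over a uniformly chosen set $S$ and a uniformly chosen $j\in S$.
It follows that there is a set of $\ell-1$ rows whose span is within distance
$K$ of $r_j$ for all but $\delta m$ indices $j$. Put $a_j=Kq_j$ when $r_j$ is
within this distance, and $a_j=\infty$ otherwise. Projecting the rows on the
span gives (\ref{scale}). The lemma is proved.

\medskip
Conversely, any scale bounds most of the local fields. The reason is that
fields much larger than the scale would have predictable signs, and by
(\ref{fix}) the corresponding spins would be predictable too.

\begin{lem}\label{L3}
For every $\alpha\in(0,1)$ there are $C\ge1$ and $\theta_0\in(0,1/2)$ such that
for every $\theta\in(0,\theta_0]$ there is $\eta>0$ with the following
property. Let $m$ be large, $D$ be $\eta$-dense, and $a$ be a $\theta$-scale.
Then $D$ can be partitioned into a set $D_0$ with $\Pb_D(D_0)\le\alpha$ and
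$3h(\theta)$-dense sets $D_1,D_2,\dots$, such that for each $i\ge1$ there is a
set $Z_i$ of at most $\alpha m$ indices with
\begin{equation}\label{cell}
\sum_{j\notin Z_i}w_j(\sigma)^2/a_j^2\le Cm\quad\mbox{for all }\sigma\in D_i .
\end{equation}
\end{lem}

{\bf Proof.} Put $T=4/\sqrt\alpha$ and $C=8+2T^2$, and choose $\theta_0$ with
$h(\theta_0)\le\alpha/32$. Apply (\ref{split}) with $t=\theta^{-1/2}$ to the
matrix $R$ in (\ref{scale}). After renaming the parts we may write
\[ w_j(\sigma)/a_j=(R\sigma)_j+u_j(\sigma),\qquad
\|R\|_2^2\le m,\qquad\|R\|^2\le1/\theta, \]
where the vector $u(\sigma)$ ranges over an affine subspace of dimension at
most $2\theta m$. By (\ref{A1}),
\[ \Pb\{|R\sigma|>2\sqrt m\}\le2e^{-c_0\theta m}. \]

The {\it type} of $\sigma$ is the list of those of the $2m$ inequalities
$u_j>T$, $u_j<-T$ which hold at $\sigma$. In a space of dimension $r$, no
$r+1$ half-spaces produce all $2^{r+1}$ patterns of membership. By the
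Sauer--Shelah lemma the number of types is at most $e^{2h(\theta)m}$. Each type
determines the set $Z=\{j:|u_j|>T\}$ and the signs of $u_j$ on $Z$.

Let $\sigma\in D$ and $|R\sigma|\le2\sqrt m$. Then $|(R\sigma)_j|>T$ for at
most $\alpha m/4$ indices. For every other index $j\in Z$ the signs of $u_j$
and $w_j$ agree, so $\sigma_j$ is the sign of $u_j$ by (\ref{fix}). If
$|Z|>\alpha m$, then $\sigma$ agrees with a prescribed sign vector on at least
three quarters of $Z$. For a given type this has probability at most
$e^{-\alpha m/8}$.

Divide the set $\{\sigma\in D:|R\sigma|\le2\sqrt m\}$ according to type. Let
$D_1,D_2,\dots$ be those parts which have $|Z|\le\alpha m$ and probability at
least $e^{-3h(\theta)m}$. They satisfy (\ref{cell}) by the choice of $C$. The
remainder $D_0$ of $D$ satisfies
\[ \Pb(D_0)\le2e^{-c_0\theta m}+e^{-\alpha m/16}+e^{-h(\theta)m}. \]
If $\eta<\min\{c_0\theta,\alpha/16,h(\theta)\}$ and $m$ is large, this is at
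most $\alpha\Pb(D)$. The lemma is proved.

\begin{lem}\label{L4}
For every $\delta\in(0,1)$ there is $c\in(0,1)$ such that for every $\zeta>0$
there is $\eta>0$ with the following property. For large $m$, any $\eta$-dense
set $D$ contains a $\zeta$-dense set $D'$ such that
\begin{equation}\label{flat}
\E_{D'}|w_j|\ge c\,(\E_{D'}w_j^2)^{1/2}
\end{equation}
for all but $5\delta m$ indices $j$.
\end{lem}

{\bf Proof.} Take $\beta$ and $K$ from Lemma \ref{L2}. Put
$\alpha=\delta\beta/3$ and take $C$ and $\theta_0$ from Lemma \ref{L3}. Let
$\eta_0$ be the number given by Lemma \ref{L2} for $\theta_0$. All these
constants depend on $\delta$ only. Choose $\theta\le\theta_0$ with
$3h(\theta)\le\min\{\zeta,\eta_0\}$. Let $\eta$ be small enough for Lemma
\ref{L2} with $\theta$, and for Lemma \ref{L3} with both $\theta$ and
$\theta_0$.

Lemma \ref{L2} gives a $\theta$-scale for $D$. Apply Lemma \ref{L3} with this
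scale and put $D'=D_1$; this part exists because $\alpha<1$. By (\ref{cell})
and Markov's inequality, for all but $3\delta m$ indices
\begin{equation}\label{up}
(\E_{D'}w_j^2)^{1/2}\le K\sqrt{C/\delta}\ q_j(D).
\end{equation}

The set $D'$ is $\eta_0$-dense. So Lemma \ref{L2} gives a $\theta_0$-scale $a'$
with $a'_j=Kq_j(D')$ for all but $\delta m$ indices. Apply Lemma \ref{L3} to
the original set $D$ and the scale $a'$. For $\sigma$ outside the exceptional
part, at most $2\alpha m$ indices satisfy $|w_j(\sigma)|>\sqrt{C/\alpha}\,a'_j$.
Therefore
\[ \sum_j\Pb_D\big\{|w_j|>\sqrt{C/\alpha}\,a_j'\big\}\le3\alpha m
=\delta\beta m . \]
At most $\delta m$ terms of this sum reach $\beta$. Hence for all but
$2\delta m$ indices
\begin{equation}\label{down}
q_j(D)\le K\sqrt{C/\alpha}\ q_j(D').
\end{equation}
Since $\E_{D'}|w_j|\ge\beta q_j(D')$, the bounds (\ref{up}) and (\ref{down})
give (\ref{flat}) with $c=\beta\sqrt{\alpha\delta}/(K^2C)$. The lemma is
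proved.

\bigskip
We turn to the theorem itself. Put $\delta_1=\delta/9$, take $c$ from Lemma
\ref{L4} for $\delta_1$, and put $p_0=\delta_1c^2/400$. Given $p<p_0$, choose
$\tau\in(0,1/2]$ so small that, with $\zeta=\tau^4$,
\begin{equation}\label{tau}
96\,\zeta/c^2\le\delta_1,\qquad8\tau^2+200\,\tau/c\le\delta_1p .
\end{equation}
Let $\eta$ be given by Lemma \ref{L4}, and decrease it so that
$\eta\le2\delta_1^2p^2/9$. Let $D'$ be the subset of the set of all fixed
points given by that lemma. Until further notice $\sigma$ is uniform on $D'$.
Put
\[ a_j=(\E w_j^2)^{1/2}>0,\qquad\Delta=\diag(a_j), \]
and number the indices so that $a_1\ge a_2\ge\dots\ge a_m$.

{\it A triangular factor of the covariance.}
Let $\mu_j=\E(\sigma_j\mid\sigma_1,\dots,\sigma_{j-1})$. The entropy of
$\sigma$ is at least $m\ln2-\zeta m$. The chain rule and the inequality
$h(\frac{1+u}2)\le\ln2-u^2/2$ give
\begin{equation}\label{ent}
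\sum_j(\E\sigma_j)^2\le\sum_j\E\mu_j^2\le2\zeta m .
\end{equation}
Gram--Schmidt orthogonalization of the centred variables
$\sigma_1,\dots,\sigma_m$ writes their covariance matrix as $LL^T$. Here $L$ is
lower triangular, $L_{jj}\ge0$, and $L_{jj}^2$ is the mean square error of the
best affine prediction of $\sigma_j$ from its predecessors. Thus
$L_{jj}^2\ge1-\E\mu_j^2$. The rows of $L$ have length at most $1$, so
\begin{equation}\label{LI}
\|L-I\|_2^2\le2\sum_j(1-L_{jj})\le2\sum_j(1-L_{jj}^2)\le4\zeta m .
\end{equation}

Put $R=\Delta^{-1}NL$. Its $j$th row has squared length
${\rm Var}(w_j)/a_j^2\le1$, so $\|R\|_2^2\le m$. By (\ref{fix}) we have
$\sigma_jw_j=|w_j|$. Hence for every index satisfying (\ref{flat})
\[ (RL^T)_{jj}={\rm Cov}(w_j,\sigma_j)/a_j\ge c-|\E\sigma_j| . \]
The entry $R_{jj}$ differs from $(RL^T)_{jj}$ by at most the length of the
$j$th row of $L-I$. By (\ref{ent}) and (\ref{LI}), this length and
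$|\E\sigma_j|$ are both at most $c/4$ for all but $96\zeta m/c^2$ indices.
Therefore the set
\begin{equation}\label{bad}
Z=\{j:R_{jj}<c/2\}\quad\mbox{satisfies}\quad|Z|\le6\delta_1m .
\end{equation}

{\it Passing to a symmetric scaling.}
Define
\[ \tilde N=\Delta^{-1/2}N\Delta^{-1/2},\qquad
\tilde L=\Delta^{1/2}L\Delta^{-1/2},\qquad
G=\tilde L^T\tilde N\tilde L . \]
Since $L$ is lower triangular and the $a_j$ do not increase, passing from $L$
to $\tilde L$ or to $\Delta L\Delta^{-1}$ keeps the diagonal and does not
increase the absolute value of any entry. So (\ref{LI}) holds for both of
these matrices. In particular,
\begin{equation}\label{ER}
\Delta^{-1}L^TNL=(\Delta L\Delta^{-1})^TR=R+R_*,\qquad
\|R_*\|_1\le\sqrt{4\zeta m}\,\sqrt m=2\tau^2m .
\end{equation}

Write $\sym X=(X+X^T)/2$ and let $\circ$ denote the entrywise product. Define
the matrix $S$ by
\[ S_{ij}=\frac{2\sqrt{a_ia_j}}{a_i+a_j}
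=2\int_0^\infty\sqrt{a_i}\,e^{-a_iu}\,\sqrt{a_j}\,e^{-a_ju}\,du . \]
It is positive semidefinite, its entries lie in $(0,1]$, and its diagonal
entries equal $1$. The map $X\mapsto S\circ X$ clearly does not increase
$\|X\|_2$. For symmetric $X$ it does not increase $\|X\|_1$ either: by the
Schur product theorem it sends the positive and negative parts of $X$ to
positive semidefinite matrices with the same traces.

The matrix $L^TNL$ is symmetric and $G=\Delta^{-1/2}L^TNL\Delta^{-1/2}$.
Comparing entries, we get $G=S\circ\sym(\Delta^{-1}L^TNL)$. By (\ref{ER}),
\begin{equation}\label{G}
G=G_0+G_1,\qquad G_0=S\circ\sym R,\qquad
\|G_0\|_2^2\le m,\qquad\|G_1\|_1\le2\tau^2m .
\end{equation}
Note that $G_0$ has the same diagonal as $R$, and that $\|G_0\|_1\le m$.

Next we remove the factor $\tilde L$. By (\ref{sv}) and (\ref{split}),
$\tilde L$ differs by a matrix of rank at most $4\tau^2m$ from a matrix $L_0$
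with $\|L_0-I\|\le\tau$. Its inverse $P=L_0^{-1}$ satisfies $\|P\|\le2$ and
$\|P-I\|\le2\tau$. We have
\[ \rk(\tilde N-P^TGP)=\rk(L_0^T\tilde NL_0-\tilde L^T\tilde N\tilde L)
\le8\tau^2m \]
and
\[ \|P^TGP-G_0\|_1\le6\tau\|G_0\|_1+4\|G_1\|_1\le10\tau m . \]
Put $Y=\tilde N-G_0$. The last two bounds, (\ref{sv}) and (\ref{tau}) give
\begin{equation}\label{Y}
s(Y,c/20)\le8\tau^2m+200\,\tau m/c\le\delta_1pm .
\end{equation}
We have arrived at the decomposition
\begin{equation}\label{dec}
\tilde N=\diag(R_{jj})+X+Y,
\end{equation}
where $X$, the off-diagonal part of $G_0$, satisfies $\|X\|_2^2\le m$.

{\it Restriction to a random set.}
Let $J$ be $p$-random and put
\[ \Phi(J)=|J\cap Z|+s(X_J,c/20). \]
As $X$ has zero diagonal, $\E\|X_J\|_2^2\le p^2m$. By (\ref{bad}) and
(\ref{sv}),
\[ \E\Phi(J)\le6\delta_1pm+400\,p^2m/c^2\le7\delta_1pm . \]
Adding or deleting one index changes $\Phi$ by at most $3$. By McDiarmid's
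inequality,
\[ \Pb\{\Phi(J)>8\delta_1pm\}\le\exp(-2\delta_1^2p^2m/9)\le e^{-\eta m}. \]

Suppose that $\Phi(J)\le8\delta_1pm$. Let $\Gamma$ be the diagonal matrix with
entries $R_{jj}$ for $j\in J\setminus Z$ and $1$ for $j\in J\cap Z$. Split
$X_J$ and $Y$ as in (\ref{split}) with $t=c/20$. By (\ref{Y}) and (\ref{dec}),
\[ \tilde N_J=\Gamma+E+F,\qquad\|E\|\le c/10,\qquad
\rk F\le\Phi(J)+\delta_1pm\le\delta pm, \]
with $E$ and $F$ symmetric. The diagonal entries of $\Gamma$ are at least
$c/2$. Multiplying by $\Gamma^{-1/2}$ on both sides, we see that $N_J$ is
$\delta pm$-almost diagonal. Theorem \ref{T2} is proved.

\section{More minima than vertices.}

\subsection{The model.}

If no diagonal entry of $Q$ is positive, every strict local minimum is a
vertex, so there are at most $2^n$ of them. One global inhibitory term is
enough to exceed this number. Let $n=2k+1$ and
\begin{equation}\label{ex}
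f(x)=2\Big(\sum_{i=1}^nx_i\Big)^2-\sum_{i=1}^nx_i^2 .
\end{equation}
The minima which we count are the points where the hyperplane $\sum_ix_i=0$
meets the edges of the cube. This hyperplane comes from O'Neil \cite{O}, who
showed that no hyperplane cuts more edges.

\subsection{Description of the minima.}

\begin{theo}\label{T3}
Every point with $k$ coordinates $1$, $k$ coordinates $-1$ and one coordinate
$0$ is a strict local minimum of (\ref{ex}). Consequently
\[ B_{2k+1}\ge(2k+1)\binom{2k}k , \]
and the growth constant (\ref{gamma}) satisfies $2.06<\gamma<3$.
\end{theo}

{\bf Proof.} Let $y$ be such a point, with $y_i=0$. The gradient of $f$ at $y$
is $-2y$. Let $y+z$ lie in the cube and put $r=\sum_{j\ne i}|z_j|$. Since
$y_jz_j=-|z_j|$ for $j\ne i$,
\[ f(y+z)-f(y)=2r+2\Big(\sum_jz_j\Big)^2-|z|^2
\ge z_i^2+r\,(2-4|z_i|-r). \]
This is positive for all small $z\ne0$, which proves the first two assertions.
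In particular $B_7\ge140>2^7$ and $B_{17}\ge218790>2.06^{17}$. So $\gamma>2.06$
by (\ref{gamma}), while $\gamma<3$ by Theorem \ref{T1}. The theorem is proved.

\medskip
All principal minors of the Hessian of (\ref{ex}) are non-zero. So the
corresponding network has finitely many equilibria, and these minima are
asymptotically stable.

\subsection{Products of polytopes.}

The loss in Theorem \ref{T1} persists when the interval is replaced by any
other polytope.

\begin{cor}\label{C1}
Let $P$ be a polytope of positive dimension with $\varphi$ non-empty faces,
including $P$ itself. A quadratic function on $P^n$ has at most
$(\varphi-3+\gamma)^n$ strict local minima. Thus only an exponentially small
fraction of the $\varphi^n$ faces of $P^n$ carry one.
\end{cor}

{\bf Proof.} Fix an edge $e$ of $P$. A strict local minimum lies in the
relative interior of a face $G_1\times\dots\times G_n$. Classify the minima by
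the set $S=\{i:G_i\subseteq e\}$ and by the faces $G_i$, $i\notin S$. For given
$S$ there are $(\varphi-3)^{n-|S|}$ classes.

If a class is non-empty, the function is strictly convex along the affine hull
of $\prod_{i\notin S}G_i$. Minimizing over this affine hull gives a quadratic
function on the cube $e^S$, and the minimizer depends affinely on the point of
$e^S$. Near a minimum from our class the minimizer stays in
$\prod_{i\notin S}G_i$. So the minima in the class project to distinct strict
local minima on $e^S$, and by (\ref{gamma}) there are at most $\gamma^{|S|}$ of
them. Summing over $S$ proves the corollary.

\end{document}
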